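\documentclass[oneside]{amsart}
\usepackage[letterpaper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\df}{\mathfrak{X}_{\mu}}
\newcommand{\ff}{\mathfrak{X}_{\mu,\mathrm{ex}}}
\newcommand{\symp}{\nabla^\perp}
\DeclareMathOperator{\curl}{curl}
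\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Exact non-stationary Euler flows from a single Killing field]{Exact non-stationary solutions of the Euler equations\\ from a single Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heslin and Preston constructed infinitely many exact time-periodic Euler flows, each the sum of a steady flow and an oscillating eigenfield, on compact two- and three-manifolds having a Killing field whose image under the inertia operator is again Killing. We study such solutions without the second hypothesis. A compact oriented surface carries one if and only if it has a nonzero Killing field. It then carries infinitely many, and we determine them all. In three dimensions there are infinitely many whenever the isometry group has dimension at least two, and for a generic metric invariant under any given circle action. We also finish the classification of compact three-manifolds with a Killing field whose curl is Killing.
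\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ideal fluid filling a compact Riemannian manifold $(M,g)$ moves according to the Euler equations
\begin{equation}\label{euler}
\partial_tu+\nabla_uu=-\nabla p,\qquad \diver u=0,\qquad u\parallel\partial M,
\end{equation}
whose solutions Arnold \cite{Arnold} identified with geodesics in the group of volume-preserving diffeomorphisms. In dimensions two and three, steady solutions are plentiful. Every eigenfield of the inertia operator $\A$, which is the Hodge Laplacian on a surface and the curl on a three-manifold, is one. Exact solutions that depend on time are much harder to find. The classical ones, such as Kelvin waves in a cylinder \cite{Dritschel} and Rossby-Haurwitz waves on the sphere \cite{CG}, consist of a steady flow plus an eigenfield of $\A$ oscillating at a single frequency. We call any solution of this kind a \emph{wave}.

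Heslin and Preston \cite[Theorems 2.2 and 2.7]{HP} unified these examples. They produced infinitely many waves on any manifold with a Killing field $X$ such that $\A X$ is also Killing. The second condition is severe. It forces a surface to have constant curvature, and in three dimensions it forces either $|X|$ to be constant or the metric to have a special form with two commuting symmetries. They ask in \cite[Section 6]{HP} whether their assumptions are essential.

The central result of this paper answers that question completely for surfaces: the condition on $\A X$ can be dropped, and the Killing field cannot. A surface carries a wave if and only if it has a nonzero Killing field, and in that case infinitely many eigenvalues of $\A$ give waves. In three dimensions we remove the condition on $\A X$ for every metric whose isometry group has dimension at least two, and for a residual set of metrics invariant under any given circle action. We do not settle the remaining meagre set of metrics with a one-dimensional isometry group, nor the necessity of a Killing field in three dimensions.

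The construction uses the Killing field $X$ as the velocity of the wave pattern, and obtains the steady flow $u_0$ from the linear equation $\A u_0=\alpha(u_0-X)$, where $\alpha$ is the eigenvalue of the oscillating part. This ansatz has appeared in special geometries. The closest instance is due to Xu \cite{Xu}, who studied travelling waves of the form ``zonal flow plus eigenfunction'' on a biaxial ellipsoid. In flat space, Beltrami fields were superposed on rigid motions by Dritschel \cite{Dritschel} and Vi\'udez \cite{Viudez}. The same linear equation describes critical points of the energy at fixed helicity and angular momentum, cf.\ \cite{NMCD}.

Our work lies in two further steps. First, the equation for $u_0$ is posed exactly at an eigenvalue, so it need not be solvable, and we must show that this resonance fails infinitely often. On spheres this becomes an inverse spectral problem, for which we use a trace formula of Engman \cite{Engman} in two dimensions and the sharp Sobolev inequality in three. For circle actions on three-manifolds we use a perturbation argument in the tradition of Uhlenbeck \cite{Uhlenbeck}; see \cite{EP} for the curl without symmetry and \cite{CJLS} for the scalar Laplacian with torus symmetry. Second, for the converse we must recover an isometry from a single solution. We do so by an integral identity, similar in spirit to Blaschke's proof of the infinitesimal rigidity of convex surfaces.

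Section~\ref{hydro} gives the construction and states the main theorem. Sections~\ref{2D} and~\ref{3D} prove it in two and three dimensions. The latter also completes the partial classification in \cite[Section 4]{HP}. Section~\ref{future} records what remains open, and Appendix~\ref{app} contains two deferred spectral arguments.

\section{Ideal Hydrodynamics}\label{hydro}

Throughout, $(M,g)$ is a smooth, compact, connected, oriented Riemannian manifold of dimension $D\in\{2,3\}$, possibly with boundary, and $\mu$ is its volume form. Killing fields are always tangent to $\partial M$. They form the Lie algebra $\g$ of the compact group $G$, the identity component of the isometry group.

We keep the notation of \cite{HP}. The space $\df$ of smooth divergence-free fields tangent to $\partial M$ is the $L^2$-orthogonal sum of the finite-dimensional space of harmonic fields and its complement $\ff$. Laplacians are nonnegative, and $\A=\Delta$ if $D=2$, while $\A=\curl$ if $D=3$.

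The operator $\A$ has a compact, injective, self-adjoint right inverse $\A^{-1}$ on the $L^2$-closure of $\ff$, which commutes with $G$ and gains at least one Sobolev derivative; see \cite[Lemma 2.1]{HP} and \cite{Schwarz,YG}. If $D=2$, the elements of $\ff$ are the fields $\symp\psi=(\star d\psi)^\sharp$ with $\psi|_{\partial M}=0$, and $\A^{-1}$ inverts the Dirichlet Laplacian on $\psi$. If $D=3$, they are the fields $u$ with $\iota_u\mu=d\beta$ for a $1$-form $\beta$ whose pullback to $\partial M$ vanishes, and $\A^{-1}u$ is the orthogonal projection of $\beta^\sharp$ to $\ff$. For each eigenvalue $\alpha$, let $E_\alpha=\ker(1-\alpha\A^{-1})\subset\C\otimes\ff$ be the eigenspace and $P_\alpha$ the orthogonal projection onto it.

On a surface, the vorticity $\omega$ of a divergence-free field $u$ is defined by $du^\flat=\omega\mu$. We have
\begin{equation}\label{2Did}
\A u=-\symp\omega,\qquad \iota_{\A u}\mu=d\omega,\qquad \mu(u,\symp\psi)=u(\psi),
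\end{equation}
and the vorticity of $\symp\psi$ is $-\Delta\psi$.

A \emph{wave} is a solution of \eqref{euler} of the form
\begin{equation}\label{wave}
u(t)=u_0+\re\big(e^{i\varpi t}\q\big),\qquad u_0\in\df,\quad 0\ne\q\in\C\otimes\df,\quad \A\q=\alpha\q,\quad \alpha,\varpi\in\R\setminus\{0\}.
\end{equation}
Waves are smooth, global in time and non-stationary.

\begin{theorem}\label{mechanism}
Suppose that $X\in\g$, $u_0\in\df$, $0\neq\q\in E_\alpha$ and $\varpi\in\R\setminus\{0\}$ satisfy
\begin{equation}\label{system}
\A u_0=\alpha(u_0-X),\qquad [X,u_0]=0,\qquad [X,\q]=-i\varpi\q .
\end{equation}
Then $u(t)=u_0+\rho\re(e^{i(\sigma+\varpi t)}\q)$ is a wave for all $\rho>0$ and $\sigma\in\R$, and $\im(e^{i(\sigma+\varpi t)}\q)$ solves the linearization of \eqref{euler} along it.
\end{theorem}

\begin{proof}
By \eqref{system} we have $\A u=\alpha(u-X)$ and $\partial_tu=-[X,u]$. As $X$ is Killing, the latter reads $\partial_tu^\flat=-\Lie_Xu^\flat$. Cartan's formula and the identity $(\nabla_uu)^\flat=\iota_udu^\flat+\frac12d|u|^2$ give
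\[
(\partial_tu+\nabla_uu)^\flat=\alpha^{-1}\iota_{\A u}du^\flat-d\big(g(X,u)-\tfrac12|u|^2\big).
\]
The first term on the right vanishes if $D=3$, and equals $d(\omega^2/2\alpha)$ if $D=2$. Hence $u$ solves \eqref{euler}. Differentiating in $\sigma$ gives the last claim.
\end{proof}

\begin{remark}\label{HPremark}
The non-stationary solutions of \cite[Theorem 2.7]{HP} are the special case in which $u_0$ and $\A u_0$ are both Killing, and $X=u_0-\alpha^{-1}\A u_0$. Theorem~\ref{mechanism} requires only this one combination to be Killing.
\end{remark}

Call an eigenvalue $\alpha$ \emph{admissible} if there exist $X,u_0,\q,\varpi$ as in Theorem~\ref{mechanism}. Our main theorem is the following.

\begin{theorem}\label{main}
Let $(M,g)$ be compact, connected and oriented, possibly with boundary.
\begin{enumerate}[(i)]
\item If $\dim M=2$, then $M$ carries a wave if and only if it has a nonzero Killing field. In that case infinitely many eigenvalues are admissible, and every wave arises from Theorem~\ref{mechanism}.
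\item If $\dim M=3$ and $\dim\g\ge2$, then infinitely many eigenvalues are admissible.
\item If $\dim M=3$, fix any effective circle action on $M$, with generator $X$. There is a dense $G_\delta$ set of invariant metrics, in the $C^\infty$ topology, for which every eigenvalue with $[X,E_\alpha]\ne0$ is admissible. There are infinitely many such eigenvalues.
\end{enumerate}
\end{theorem}

The basic criterion for admissibility is a Fredholm condition.

\begin{lemma}\label{fredholm}
Let $0\ne X\in\g$. There are infinitely many eigenvalues $\alpha$ with $[X,E_\alpha]\neq0$, and each of them with $P_\alpha X=0$ is admissible. In particular, if $T\subset G$ is a torus and $E_\alpha$ contains no nonzero $T$-invariant field, then $\alpha$ is admissible.
\end{lemma}

\begin{proof}
The operator $[X,\cdot]$ is skew-symmetric and preserves each $E_\alpha$. It is injective on the infinite-dimensional space of fields in $\ff$ supported in a small flow box of $X$. So it has infinite rank, and is nonzero on infinitely many $E_\alpha$. On each of these it has an eigenvector $\q$ with eigenvalue $-i\varpi\ne0$.

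Write $X=X_{\rm ex}+X_{\rm h}$ with $X_{\rm ex}\in\ff$ and $X_{\rm h}$ harmonic. Both parts are invariant under the flow of $X$. If $P_\alpha X=0$, the equation
\[
(1-\alpha\A^{-1})y=-\alpha\A^{-1}X_{\rm ex}
\]
has a unique solution $y\perp E_\alpha$. It is smooth by bootstrapping, and by uniqueness it is real and invariant under the flow of $X$. Then $u_0=y+X_{\rm h}$ satisfies \eqref{system}. For the last claim, note that $P_\alpha X$ is $T$-invariant for every $X$ in the Lie algebra $\tor$ of $T$.
\end{proof}

The only three-dimensional case of \cite[Theorem 2.7]{HP} outside Theorem~\ref{main}(ii) is $\g=\R X$ with $\curl X=2\epsilon X$. There $u_0=\frac{\alpha}{\alpha-2\epsilon}X$ shows that every $\alpha\ne2\epsilon$ with $[X,E_\alpha]\ne0$ is admissible.

Two cases can be handled in both dimensions at once. Let $T\subset G$ be a torus of dimension $D-1$. By the structure theory of actions of cohomogeneity one \cite[Chapter IV]{Bredon} and the orientability of $M$, the quotient $M/T$ is a circle or a compact interval. Each endpoint is either a boundary component or a singular orbit, the latter being a point if $D=2$ and a circle if $D=3$. Away from the singular orbits the action is free, and locally $g=dr^2+g_r$ with $g_r$ an invariant metric on $T$. A complex field $u$ has \emph{weight} $k\in\tor^*$ if $[Y,u]=ik(Y)u$ for all $Y\in\tor$. The weights form a lattice.

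\begin{proposition}\label{torusprop}
Let $T\subset G$ be a torus of dimension $D-1$.
\begin{enumerate}[(a)]
\item If $\partial M\ne\emptyset$, every $\alpha$ with $[\tor,E_\alpha]\ne0$ is admissible.
\item If $\partial M=\emptyset$ and $T$ acts freely, infinitely many $E_\alpha$ contain no nonzero $T$-invariant field.
\end{enumerate}
In both cases infinitely many eigenvalues are admissible.
\end{proposition}

The proof is given in Appendix~\ref{app}.

\section{Two-Dimensional Fluids}\label{2D}

We first show that a single wave forces a symmetry.

\begin{theorem}\label{rigidity}
Let \eqref{wave} be a wave on a surface. Then $X=u_0-\alpha^{-1}\A u_0$ is a nonzero Killing field, $\q\in E_\alpha$, and \eqref{system} holds.
\end{theorem}

\begin{proof}
\emph{Step 1: the vorticity equation.} Let $\omega_0$ and $-\alpha\psi$ be the vorticities of $u_0$ and $\q$. By \eqref{2Did},
\[
\q=\symp\psi,\qquad \Delta\psi=\alpha\psi,\qquad X=u_0+\alpha^{-1}\symp\omega_0 .
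\]
In particular $\diver X=0$. In the equation $\partial_t\omega+u(\omega)=0$, the term quadratic in $\re(e^{i\varpi t}\psi)$ vanishes identically. Since $\q(\omega_0)=-\symp\omega_0(\psi)$, the constant and oscillating terms give
\begin{equation}\label{vort}
u_0(\omega_0)=0,\qquad X(\psi)=-i\varpi\psi .
\end{equation}
The first equation implies $X(\omega_0)=0$ and $\mu(u_0,X)=0$. Hence $\iota_{[X,u_0]}\mu=d\iota_X\iota_{u_0}\mu=0$. The second gives $[X,\q]=\symp X(\psi)=-i\varpi\q$. So \eqref{system} holds.

On each boundary circle $\psi$ is constant. At a critical point of $\omega_0$ restricted to that circle, $X$ is tangent to the circle, so $\psi=0$ there by \eqref{vort}. Thus $\psi|_{\partial M}=0$ and $\q\in E_\alpha$. By unique continuation, the set $\Omega=\{\psi\ne0\}$ is dense in $M$, and the normal derivative $\partial_\nu\psi$ is nonzero on a dense subset of $\partial M$. Since $0=X(\psi)=g(X,\nu)\,\partial_\nu\psi$ on $\partial M$, the field $X$ is tangent to the boundary.

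On $\Omega$ we have $X\ne0$ by \eqref{vort}, and so $u_0=\tau X$ for a smooth function $\tau$ on $\Omega$. This function cannot vanish on a nonempty open set, because $u_0$, and with it $X$, would vanish there.

\emph{Step 2: two closed forms.} It remains to prove that $h=\Lie_Xg$ vanishes. Write $\psi=\psi_1+i\psi_2$ and set
\[
W=\im(\bar\psi\q),\qquad W^\flat=\star(\psi_1d\psi_2-\psi_2d\psi_1).
\]
The form $W^\flat$ is closed, since $\psi_1$ and $\psi_2$ satisfy the same eigenvalue equation. Also $[X,W]=0$ by Step 1. Therefore
\[
h(W,\cdot)=\Lie_XW^\flat=d\chi,\qquad\text{where }\chi=g(X,W).
\]
The form $\eta=h(u_0,\cdot)=\Lie_Xu_0^\flat$ is closed as well, because $d\eta=\Lie_X(\omega_0\mu)=0$. As $h$ is symmetric and trace-free, its determinant is $-\frac12|h|^2$. Hence
\begin{equation}\label{wedge}
d\chi\wedge\eta=\tfrac12|h|^2\,\Theta\,\mu,\qquad\text{where }\Theta=\mu(u_0,W)=\im\big(\bar\psi\,u_0(\psi)\big).
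\end{equation}
The function $\Theta$ is smooth on $M$, vanishes on $\partial M$, and equals $-\varpi\tau|\psi|^2$ on $\Omega$. In particular $\{\Theta\ne0\}$ is dense. On $\Omega$ we also have $|u_0|^2=|\tau||X||u_0|\le C|\tau|$. Consequently, on all of $M$,
\begin{equation}\label{sqrt}
|\chi|\,|\eta|\le C|\psi|\,|u_0|\le C'|\Theta|^{1/2}.
\end{equation}

\emph{Step 3: integration.} Let $s_\varepsilon(x)=x/\sqrt{x^2+\varepsilon^2}$. Multiply \eqref{wedge} by $s_\varepsilon(\Theta)$, and apply Stokes' theorem, \eqref{sqrt} and the Cauchy-Schwarz inequality:
\begin{align*}
\frac12\int_M|h|^2\,\Theta\,s_\varepsilon(\Theta)\,\mu&=-\int_M\chi\,s_\varepsilon'(\Theta)\,d\Theta\wedge\eta\\
&\le C'\Big(\int_Ms_\varepsilon'(\Theta)|d\Theta|^2\mu\Big)^{1/2}\Big(\int_Ms_\varepsilon'(\Theta)|\Theta|\,\mu\Big)^{1/2}.
\end{align*}
The first integral in the last line equals $\int_Ms_\varepsilon(\Theta)\Delta\Theta\,\mu$, so it is at most $\|\Delta\Theta\|_{L^1}$. The second tends to zero with $\varepsilon$, because $|x|s'_\varepsilon(x)$ is bounded by $1$ and tends to zero pointwise. Hence $\int_M|h|^2|\Theta|\,\mu=0$, and so $h=0$.
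\end{proof}

In \cite[Theorem 2.2]{HP} the field $u_0$ is not assumed to be Killing, but $\q$ must be an eigenvector of $[u_0,\cdot]$. On surfaces this requirement already confines the non-stationary solutions to constant curvature.

\begin{corollary}
If a wave on a surface satisfies $[u_0,\q]=i\zeta\q$ with $\zeta\in\R$, then $u_0$ and $\A u_0$ are Killing and the curvature is constant.
\end{corollary}

\begin{proof}
The function $u_0(\psi)-i\zeta\psi$ is constant. It vanishes on $\partial M$, and has mean zero if $\partial M=\emptyset$, so it is zero. Comparing with \eqref{vort} gives $u_0=-(\zeta/\varpi)X$, which is nonzero since $X\ne0$. Thus $u_0$ and $\A u_0=\alpha(u_0-X)$ are Killing, and \cite[Theorem 3.1]{HP} shows that the curvature is constant.
\end{proof}

For existence, Proposition~\ref{torusprop} leaves only the sphere. Engman showed that a sphere of revolution whose successive eigenspaces have dimensions $1,3,5,\dots$ is round \cite[Proposition 2.1]{Engman}. We need a version that assumes nothing about multiplicities and allows finitely many exceptions.

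\begin{proposition}\label{sphere}
Let $g$ be a metric on $S^2$ invariant under an effective circle action. If all but finitely many eigenspaces of the Laplacian on functions contain a nonzero invariant function, then $g$ is round.
\end{proposition}

\begin{proof}
Scale so that $g=dr^2+f(r)^2d\theta^2$ with $0\le r\le\pi$. For $n\ge0$, let $\lambda_{n,0}<\lambda_{n,1}<\cdots$ be the eigenvalues on functions $y(r)e^{in\theta}$. They correspond to the quadratic form $\int(y'^2+n^2f^{-2}y^2)f\,dr$ on $L^2(f\,dr)$, and so increase strictly with $n$.

The function $f/\sin r$ is smooth and positive on $S^2$, and $f^{-2}-\sin^{-2}r$ is bounded. For fixed $n$, multiplication by $(f/\sin r)^{1/2}$ therefore conjugates our operator to the round one plus a bounded potential. Thus $\sqrt{\lambda_{n,j}}=n+j+\frac12+o(1)$ as $j\to\infty$. With $\kappa=1/\max f$ we have $\lambda_{n,0}\ge\kappa^2n^2$, and test functions supported near a maximum of $f$ show that $\lambda_{n,0}/n^2\to\kappa^2$. Lemma~\ref{ladder}, with $n_0=0$, $m=1$ and $\gamma=\frac12$, now gives
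\begin{equation}\label{ladder2D}
\lambda_{n,j}=\lambda_{0,n+j}\qquad\text{for all large $n$ and all $j\ge0$.}
\end{equation}

Property \eqref{ladder2D} is invariant under scaling. Rescale to area $4\pi$ and write $g=\phi(s)(ds^2+d\theta^2)$ with $s\in\R$. Then $\int\phi=2$ and $\phi$ decays exponentially. The round metric has $\phi_0=\cosh^{-2}s$. For $n\ge1$ the eigenvalue equation is $-y''+n^2y=\lambda\phi y$. So the numbers $1/\lambda_{n,j}$ are the eigenvalues of the positive integral operator with kernel $\frac1{2n}\sqrt{\phi(s)\phi(s')}\,e^{-n|s-s'|}$. Its trace and Hilbert-Schmidt norm give
\begin{equation}\label{traces}
\sum_j\frac1{\lambda_{n,j}}=\frac1n,\qquad
\sum_j\frac1{\lambda_{n,j}^2}=\frac1{2n^2}\int_0^\infty e^{-2nt}C_\phi(t)\,dt,
\end{equation}
where $C_\phi(t)=\int_\R\phi(s)\phi(s+t)\,ds$. The first identity is Engman's trace formula.

Subtracting the first identity at $n+1$ from that at $n$, and using \eqref{ladder2D}, we find $\lambda_{0,n}=n(n+1)$ for large $n$. So for large $n$ all the $\lambda_{n,j}$ take their round values. The second identity, together with the Weierstrass approximation theorem in the variable $e^{-2t}$, yields $C_\phi=C_{\phi_0}$. Taking Fourier transforms,
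\[
|\hat\phi(\xi)|=\hat\phi_0(\xi)=\frac{\pi\xi}{\sinh(\pi\xi/2)}>0 .
\]
Translate $s$ so that $\phi$ is maximal at $0$. The inequality $n(n+1)=\lambda_{n,0}\ge n^2/\phi(0)$ for large $n$ gives $\phi(0)\ge1$. Hence
\[
1\le\phi(0)=\frac1{2\pi}\int\hat\phi\le\frac1{2\pi}\int|\hat\phi|=\phi_0(0)=1 .
\]
Equality forces $\hat\phi=|\hat\phi|=\hat\phi_0$, so $\phi=\phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Theorem~\ref{rigidity}, it remains to find infinitely many admissible eigenvalues when $\g\ne0$. Choose a circle $T\subset G$. Proposition~\ref{torusprop} applies unless $M$ is closed and $T$ has two fixed points, that is, unless $M$ is a sphere of revolution. If this sphere is not round, Proposition~\ref{sphere} provides infinitely many $E_\alpha$ without invariant fields. If it is round, the generator $X$ of $T$ is an eigenfield, so $P_\alpha X=0$ for all but one $\alpha$. In either case Lemma~\ref{fredholm} completes the proof.
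\end{proof}

\begin{example}[Rossby-Haurwitz Waves on a Surface of Revolution]
Write $g=F(x)^{-1}dx^2+F(x)\,d\theta^2$ and take $X=c\,\partial_\theta$ with $c\ne0$. If $R(x)e^{in\theta}$ is a Dirichlet eigenfunction with $R$ real, $n\ne0$ and eigenvalue $\alpha$, the corresponding waves are
\[
u(t)=U(x)\,\partial_\theta+\rho\,\symp\big(R(x)\cos n(\theta-ct)\big),\qquad (FU)''+\alpha(U-c)=0,
\]
for any smooth solution $U$. One can take $U$ constant only if the curvature $-F''/2$ is constant.
\end{example}

\section{Three-Dimensional Fluids}\label{3D}

Now $\A=\curl$. A compact connected Lie group of dimension at least two either contains a two-torus or has Lie algebra $\mathfrak{so}(3)$. Theorem~\ref{main}(ii) therefore follows from Propositions~\ref{toric} and~\ref{spherical} below.

\subsection{Torus Symmetry}

\begin{proposition}\label{toric}
If $G$ contains a two-torus $T$, then infinitely many eigenvalues are admissible.
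\end{proposition}

\begin{proof}
By Proposition~\ref{torusprop} we may assume that $M$ is closed and $M/T$ is an interval. We begin with two bounds on multiplicities.

Let $\q\in E_\alpha$ have weight $k$. Away from the singular orbits write $\q^\flat=e^{ik\cdot\theta}(a(r)\,dr+\beta(r))$, with $\theta\in T$ and $\beta(r)\in\C\otimes\tor^*$. The radial component of $\curl\q=\alpha\q$ expresses $a$ linearly in terms of $\beta$, without derivatives. The other components then form a regular linear first-order system for $\beta$. So $\q$ is determined by the pullback of $\q^\flat$ to one principal orbit, and each weight has multiplicity at most two in $E_\alpha$.

If $e,\tilde e\in E_\alpha$ are invariant, then $e^\flat\wedge\tilde e^\flat$ is closed and invariant. A principal orbit bounds in $M$, so the pullback of this form to the orbit has integral zero, and hence vanishes. By the previous paragraph $e$ and $\tilde e$ are linearly dependent. Thus the real space $P_\alpha\tor$ has dimension at most one, and there is $0\ne X_\alpha\in\tor$ with $P_\alpha X_\alpha=0$.

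Suppose now that $\alpha$ is not admissible and $|\alpha|\le\Lambda$, with $\Lambda$ large. By Lemma~\ref{fredholm}, all weights of $E_\alpha$ lie on the line $k(X_\alpha)=0$. They satisfy $|k|\le C\Lambda$, by the elliptic estimate $\|\q\|_{H^1}\le C\Lambda\|\q\|_{L^2}$. Hence $\dim E_\alpha\le C'\Lambda$, with $C'$ independent of $\alpha$.

Lemma~\ref{fredholm} also shows that $E_\alpha$ contains a nonzero invariant field. By the equivariant Weyl law \cite{BH}, the Hodge Laplacian on invariant fields has $O(\Lambda^{\dim M/T})=O(\Lambda)$ eigenvalues up to $\Lambda^2$. The non-admissible eigenspaces with $|\alpha|\le\Lambda$ therefore have total dimension $O(\Lambda^2)$. On the other hand, $\sum_{|\alpha|\le\Lambda}\dim E_\alpha$ is asymptotic to a positive multiple of $\Lambda^3$, by the ordinary Weyl law \cite{Bar}. So infinitely many eigenvalues are admissible.
\end{proof}

\subsection{Spherical Symmetry}

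\begin{proposition}\label{spherical}
If $\g\cong\mathfrak{so}(3)$, then infinitely many eigenvalues are admissible.
\end{proposition}

\begin{proof}
Suppose first that $G$ is transitive. An equivariant linear map from $\g$ to vector fields is determined by evaluation at one point, so such maps form a finite-dimensional space. The maps $P_\alpha|_\g$ are equivariant and have orthogonal ranges. Hence all but finitely many vanish, and Lemma~\ref{fredholm} applies.

Otherwise, since $M$ is oriented, the principal orbits are two-spheres and $g=dr^2+f(r)^2g_{S^2}$. Either $M=S^1\times S^2$, or $M/G$ is an interval each of whose ends is a boundary sphere, a projective plane or a fixed point \cite[Chapter IV]{Bredon}. We decompose $1$-forms into terms
\[
a(r)Y\,dr+b(r)\,dY+y(r)\star_{S^2}dY,
\]
where $Y$ is a spherical harmonic of degree $\ell$. Terms of degree zero are closed. For $\ell\ge1$, the equation $\curl\q=\alpha\q$ becomes
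\[
\alpha a=-\ell(\ell+1)f^{-2}y,\qquad \alpha b=-y',\qquad H_\ell y:=-y''+\ell(\ell+1)f^{-2}y=\alpha^2y .
\]
On $S^1\times S^2$ the function $y$ is periodic. At a boundary sphere $y=0$. At a projective plane $r=0$, invariance under $(r,x)\mapsto(-r,-x)$ gives the Neumann condition for odd $\ell$ and the Dirichlet condition for even $\ell$. At a fixed point $r=0$ we take the square-integrable solution $y=O(r^{\ell+1})$. This is the one for which $\q$ is bounded, and hence smooth by elliptic regularity. All these fields lie in $\C\otimes\ff$, because harmonic fields are $G$-invariant.

For $X\in\g$, the field $P_\alpha X$ has degree one. By Lemma~\ref{fredholm}, it suffices to find infinitely many numbers that are eigenvalues of some $H_\ell$ but not of $H_1$.

\emph{No fixed points.} The operators $H_1$ and $H_3$ have the same domain, and their difference $10f^{-2}$ lies between two positive constants. The spectrum of $H_1$ has arbitrarily long gaps. By the min-max principle, each sufficiently long gap contains an eigenvalue of $H_3$ in its interior.

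\emph{A fixed point and a boundary sphere.} On $[0,L]$, the operator $H_\ell$ is a bounded perturbation of the Bessel operator $-\partial_r^2+\ell(\ell+1)r^{-2}$. The square roots of its eigenvalues are therefore $\frac\pi L(j+1+\frac\ell2)+o(1)$ as $j\to\infty$. So $H_1$ and $H_2$ share only finitely many eigenvalues.

\emph{The remaining cases.} Here $M$ is $S^3$ or $\R P^3$. Let $m\in\{1,2\}$ be the order of its fundamental group. Lift $g$ to $S^3$, scale so that $0\le r\le\pi$, and let $\lambda_{\ell,0}<\lambda_{\ell,1}<\cdots$ be the eigenvalues of $H_\ell$ on $(0,\pi)$. If $m=2$, the $j$th eigenfunction has parity $(-1)^j$ about $\pi/2$. In both cases, then, the modes belonging to $M$ are those for which $m$ divides $K:=\ell+j+1$.

For $f=\sin r$ the eigenvalues are $K^2$, with eigenfunctions $\sin^{\ell+1}\!r\;C_j^{(\ell+1)}(\cos r)$. After normalization, their squares tend weakly to $1/\pi$ as $j\to\infty$, by Darboux's formula \cite[Theorem 8.21.8]{Szego}. In general the function $f^{-2}-\sin^{-2}r$ is continuous on $[0,\pi]$; let $B$ be its mean. Since the unperturbed gaps tend to infinity, first-order perturbation theory gives
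\begin{equation}\label{asym}
\lambda_{\ell,j}=K^2+\ell(\ell+1)B+o(1)\qquad\text{as $j\to\infty$ with $\ell$ fixed.}
\end{equation}
As in Proposition~\ref{sphere}, we have $\lambda_{\ell,0}\ge\kappa^2\ell(\ell+1)$ and $\lambda_{\ell,0}/\ell^2\to\kappa^2$, where $\kappa=1/\max f$.

Assume that all but finitely many of the $\lambda_{\ell,j}$ belonging to $M$ are eigenvalues of $H_1$ on $M$. Lemma~\ref{ladder}, with $n_0=\gamma=1$, gives $\lambda_{\ell,j}=\lambda_{1,\ell+j-1}$ whenever $K$ is a large multiple of $m$. Taking $\ell=2$ and using \eqref{asym}, we get $B=0$. Hence $\lambda_{\ell,j}=K^2+\varepsilon_K$ for these $K$, where $\varepsilon_K\to0$ does not depend on $\ell$.

Each mode contributes the eigenvalue $\lambda_{\ell,j}$ of $\Delta=\curl^2$ on $\ff$ with multiplicity $2(2\ell+1)$. As $t\downarrow0$, the heat trace on $\ff$ therefore differs from that of the unit round metric on $M$ by
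\[
O(1)+O\Big(t\sum_KK^2|\varepsilon_K|e^{-tK^2}\Big)=o(t^{-1/2}).
\]
Subtracting the standard heat expansion on functions from that on $1$-forms shows that this trace equals
\[
(4\pi t)^{-3/2}\Big(2\operatorname{Vol}(M)-\frac{2t}3\int_M\operatorname{Scal}\,\mu\Big)+O(1).
\]
So $g$, and hence its lift to $S^3$, has the volume and total scalar curvature of the round metric.

The lift is locally conformally flat, so by Kuiper's theorem it is conformal to the round metric. In this conformal class $\operatorname{Vol}^{-1/3}\int\operatorname{Scal}\,\mu$ is minimized exactly by the metrics of constant curvature; this is the sharp Sobolev inequality with its equality case \cite[Section 3]{LP}. Thus $M$ is a round $S^3$ or $\R P^3$, which contradicts $\dim\g=3$.
\end{proof}

\begin{example}[Waves in the Euclidean Ball]
In the unit ball take $X=e_3\times x$. Its curl $2e_3$ is not tangent to the boundary. For $\Psi=j_\ell(\alpha r)Y_\ell^n$, with $j_\ell$ the spherical Bessel function, the Chandrasekhar-Kendall field $B_\Psi=\alpha\curl(\Psi x)+\curl\curl(\Psi x)$ satisfies $\curl B_\Psi=\alpha B_\Psi$ and $x\cdot B_\Psi=\ell(\ell+1)\Psi$. Let $\alpha$ be a positive zero of $j_2$, so that $j_1(\alpha)\ne0$. For $n=1,2$, Theorem~\ref{mechanism} gives the waves
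\[
u(t)=e_3\times x+\frac2\alpha e_3-\frac{B_{j_1(\alpha r)x_3/r}}{\alpha j_1(\alpha)}+\rho\re\big(e^{-int}B_{j_2(\alpha r)Y_2^n}\big).
\]
Without the third term these are solutions in $\R^3$ of the type found in \cite{Viudez}. That term confines the flow to the ball.
\end{example}

\subsection{Circle Symmetry}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
By Lemma~\ref{fredholm}, it suffices to show that generically no eigenvalue occurs both in weight $0$ and in a weight $n\ne0$.

Fix an invariant volume form $\mu_0$ compatible with the orientation. For an invariant metric $g$, write $\mu=J\mu_0$ and $b=g/J$. Since $g=b/\det_{\mu_0}b$, the map $g\mapsto b$ is a homeomorphism of the space of invariant metrics, which is a Baire space. Represent $u\in\C\otimes\ff$ by $U=Ju$, so that $\iota_U\mu_0=\iota_u\mu=d\beta$ as in Section~\ref{hydro}. Neither the space of these $U$ nor its decomposition into weights depends on $g$, and
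\[
\langle u,u\rangle_{L^2}=\int_Mb(U,\bar U)\,\mu_0,\qquad \langle\A^{-1}u,u\rangle_{L^2}=\int_M\beta\wedge d\bar\beta .
\]
So the numbers $1/\alpha$ are the eigenvalues of a fixed compact Hermitian form, relative to an inner product that is linear in $b$.

List the positive and negative eigenvalues of weight $n$, in order and with multiplicity, as $\alpha_{n,j}(b)$ for $j=\pm1,\pm2,\dots$. They are continuous in $b$ by the min-max principle. Along a line $b+s\dot b$, analytic perturbation theory \cite[Chapter VII]{Kato} shows that an eigenvalue $\alpha$ of weight $n$ splits into branches
\begin{equation}\label{split}
\alpha\big(1+s\nu+O(s^2)\big),
\end{equation}
where $\nu$ runs over the eigenvalues of the form $\int_M\dot b(U,\bar U)\mu_0$ on the weight-$n$ part of $E_\alpha$.

By Baire's theorem we need only show that each closed set $\{\alpha_{0,i}=\alpha_{n,j}\}$ with $n\neq0$ has empty interior. Suppose it contains a nonempty open set. The multiplicities of the two eigenvalues, each within its own weight, are upper semicontinuous. Choose $b$ in the open set minimizing their sum. Near $b$ both multiplicities are then constant, so neither eigenvalue splits, and the two remain equal.

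By \eqref{split}, for each invariant symmetric tensor $\dot b$, the form $\int_M\dot b(U,\bar U)\mu_0$ is the same multiple of the inner product on both weight spaces. Let $e\in E_\alpha$ be real of weight $0$ and let $\q=v+iw\in E_\alpha$ have weight $n$, both of unit norm. Then
\[
\int_M\big(\dot b(e,e)-\dot b(v,v)-\dot b(w,w)\big)J^2\mu_0=0
\]
for every invariant $\dot b$. The tensor $e\otimes e-v\otimes v-w\otimes w$ is itself invariant, so it vanishes.

On the open set $\{e\ne0\}$ we thus have $\q=\chi e$ with $|\chi|=1$. The equations $\curl\q=\alpha\q$ and $\diver\q=0$ give $\nabla\chi\times e=0$ and $g(\nabla\chi,e)=0$. Hence $d\chi=0$. But $[X,\q]=in\q$ means that $X(\chi)=in\chi\ne0$, a contradiction.
\end{proof}

\subsection{Killing Fields with Killing Curl}

Finally we determine all compact three-manifolds satisfying the stronger hypothesis of \cite{HP}. The local form of the metric \eqref{cmetric} below is that of \cite[Theorem 4.9]{HP}, in a different radial coordinate. What we add is the global description.

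Take constants $0\le a<b$ and $c\in\R$, a lattice $\Gamma\subset\R^2$, and $N\in C^\infty([a,b])$ such that $F(x)=xN(x)-c^2$ is positive on $(a,b)$. At each endpoint $e$ with $F(e)=0$, require a primitive vector $2\pi(k_1,k_2)\in\Gamma$ such that
\begin{equation}\label{closing}
\begin{pmatrix}e&c\\c&N(e)\end{pmatrix}\begin{pmatrix}k_1\\k_2\end{pmatrix}=0,\qquad F'(e)\big(k_1^2+N'(e)k_2^2\big)=1 .
\end{equation}
In $[a,b]\times\R^2/\Gamma$, collapse the orbits of $k_1\partial_\theta+k_2\partial_z$ over each such endpoint. Equip the result with the orientation $dx\wedge d\theta\wedge dz$ and the metric
\begin{equation}\label{cmetric}
g=\frac{dx^2}{4F(x)}+x\,d\theta^2+2c\,d\theta\,dz+N(x)\,dz^2 .
\end{equation}

\begin{theorem}\label{classification}
A nonzero field $X\in\g$ satisfies $\curl X\in\g$ if and only if one of the following holds.
\begin{enumerate}[(i)]
\item $X$ is parallel or, after rescaling $X$ and $g$ by constants, is the Reeb field of a Sasakian structure.
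\item $(M,g)$ is one of the manifolds \eqref{cmetric}, with $X=\partial_\theta$ and $\curl X=2\partial_z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $Y=\curl X\in\g$. By \cite[Proposition 4.1]{HP} and its proof,
\[
[X,Y]=0,\qquad X\times Y=\nabla|X|^2,\qquad g(X,Y)=2c\quad\text{for a constant }c.
\]
If $Y=2\epsilon X$ with $\epsilon$ constant, then $|X|$ is constant and $\nabla_vX=\epsilon X\times v$. This is case (i), cf.\ \cite{Blair}. Conversely, in case (i) $\curl X$ is a constant multiple of $X$.

Otherwise $X$ and $Y$ generate a torus $T\subset G$ of dimension at least two. If its dimension were three, $M$ would be a flat torus and $Y$ would vanish. So $T=\R^2/\Gamma$, with $X=\partial_\theta$ and $Y=2\partial_z$. On principal orbits $X\times Y\ne0$, so $x=|X|^2$ has no critical point there. Hence $M/T$ is not a circle, and $x$ identifies it with an interval $[a,b]$. Put $N=|\partial_z|^2$. Then $|dx|^2=|X\times Y|^2=4F$. Transporting $(\theta,z)$ along the geodesics normal to the orbits gives \eqref{cmetric}.

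Let $x=e$ be a singular orbit, $r$ the distance from it, and $Z=k_1\partial_\theta+k_2\partial_z$ the $2\pi$-periodic generator of its isotropy group. Smooth invariant functions near the orbit are smooth functions of $r^2$, and the Gram determinant $F$ vanishes to first order in $r^2$. From $|dx/dr|=2\sqrt F$ we see that $x-e$ does too. So $N$ is smooth up to $e$, and $x-e=F'(e)r^2+O(r^4)$. The conditions \eqref{closing} now say that $Z$ vanishes on the orbit and that $|Z|^2=r^2+O(r^4)$.

Conversely, assume \eqref{closing}. Then $F'(e)\neq0$, so $x$ is a smooth function of $r^2$. Complete $2\pi Z$ to a basis $2\pi Z,2\pi Z'$ of $\Gamma$. The metric coefficients in this basis are smooth in $r^2$, with $|Z|^2=r^2+O(r^4)$, $g(Z,Z')=O(r^2)$, and $|Z'|>0$ at $r=0$. Hence \eqref{cmetric} is smooth across the collapsed orbit. Lastly, $\mu=\frac12dx\wedge d\theta\wedge dz$ and $X^\flat=x\,d\theta+c\,dz$. So $dX^\flat=\iota_{2\partial_z}\mu$, that is, $\curl X=2\partial_z$.
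\end{proof}

\begin{remark}
Closed examples with $c\ne0$ exist, which answers the question in \cite[Remark 4.11]{HP}. On the round $S^3\subset\C^2$, let $\partial_1$ and $\partial_2$ rotate the two factors. For a suitable orientation, $X=\partial_1+2\partial_2$ has $\curl X=2(2\partial_1+\partial_2)$ and $c=2$. Every small perturbation of $N$ supported in $(a,b)$ gives another example.
\end{remark}

\section{Future Directions}\label{future}

One would like Theorem~\ref{main}(i) to hold verbatim in three dimensions. Two points remain unproved.

The first is existence for the exceptional circle-invariant metrics. By the results above, a three-manifold with a nonzero Killing field $X$ and only finitely many admissible eigenvalues must have $\g=\R X$ and $\curl X\notin\g$. Moreover, all but finitely many of its curl eigenspaces must contain an invariant field. Such metrics form a meagre set, and we know of none. The counting argument of Proposition~\ref{toric} does not exclude them, because the number of invariant eigenvalues up to $\Lambda$ is now of order $\Lambda^2$.

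The second is whether a wave on a three-manifold forces a Killing field. The field $u_0-\alpha^{-1}\curl u_0$ is still the natural candidate. However, the proof of Theorem~\ref{rigidity} relies on the sign of the determinant of a trace-free symmetric $2\times2$ matrix, and we have no substitute for \eqref{wedge} in three dimensions.

\appendix
\section{Auxiliary Spectral Results}\label{app}

\subsection{The proof of Proposition \ref{torusprop}}

The final assertion follows from (a), (b) and Lemma~\ref{fredholm}.

\begin{proof}[Proof of (a)]
Choose $X\in\tor$ with $[X,E_\alpha]\ne0$. A $T$-invariant field tangent to the orbits lies in $\df$ and commutes with $X$. It therefore suffices to solve $\A u_0=\alpha(u_0-X)$ among such fields. Away from the singular orbits this is a regular linear ordinary differential equation in $r$. It is a scalar equation of second order if $D=2$. If $D=3$, it is the system $\pm\star_{g_r}\partial_ru_0^\flat=\alpha(u_0^\flat-X^\flat)$. Solutions extend over all principal orbits, and no boundary condition is imposed. Since $\partial M\ne\emptyset$, there is at most one singular orbit, and we need only find a smooth solution near it.

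On a sufficiently thin invariant tubular neighborhood of that orbit, the lowest Dirichlet eigenvalue of $\Delta$, on functions or on vector fields, exceeds $|\alpha|+\alpha^2$. The Dirichlet problems below thus have unique solutions, which are consequently invariant.

If $D=2$, write $X=\symp H$ locally, solve $(\Delta-\alpha)\psi_0=-\alpha H$, and take $u_0=\symp\psi_0$. If $D=3$, solve $(\Delta-\alpha^2)V=X$ and take
\[
u_0=-\alpha(\curl+\alpha)V-\nabla\diver V .
\]
Since $\Delta=\curl^2-\nabla\diver$, we get $(\curl-\alpha)u_0=-\alpha X$. The differential of an invariant $1$-form pulls back to zero on the orbits, so $\curl u_0$ is tangent to them. Hence so is $u_0=X+\alpha^{-1}\curl u_0$.
\end{proof}

\begin{proof}[Proof of (b)]
The quotient $M/T$ is a circle, of length $L$ say. Complex vector fields of weight $k$ are the sections of a Hermitian bundle of rank $D$ over it, with unitary connection $\nabla_r$. For such a field $u$ and $Y\in\tor$, we have $\nabla_Yu=ik(Y)u+\nabla_uY$. Insert this in the Bochner formula and conjugate by the square root of the orbit volume. The Hodge Laplacian in weight $k$ then becomes $-\nabla_r^2+V_k(r)$, where $V_k(r)$ is Hermitian with eigenvalues in
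\[
I_k=\big[C^{-1}|k|^2-C,\;C|k|^2+C\big],
\]
and $C$ is independent of $k$.

The spectrum of $-i\nabla_r$ consists of $D$ cosets of $\frac{2\pi}L\Z$. By the min-max principle, the eigenvalues in weight $k$ can be listed as $\xi^2+v_\xi$, with $\xi$ running over these cosets and $v_\xi\in I_k$. So $DL\Lambda/\pi+O_k(1)$ of them are at most $\Lambda^2$. The same argument for functions shows that gradients account for $L\Lambda/\pi+O_k(1)$ of these. Hence $\Delta$ on $\C\otimes\ff$ has
\[
c_0\Lambda+O_k(1),\qquad c_0=(D-1)L/\pi,
\]
eigenvalues of weight $k$ up to $\Lambda^2$. Each has multiplicity at most $2D$ in that weight, since its eigenfields solve a second-order system of rank $D$.

If $I_k\cap I_{k'}=\emptyset$, the weights $k$ and $k'$ share only finitely many eigenvalues. Indeed, a shared eigenvalue gives $0<|\xi^2-\xi'^2|\le C_{k,k'}$. The nonzero number $|\xi|-|\xi'|$ lies in a finite union of cosets of $\frac{2\pi}L\Z$, so it is bounded away from zero. Hence $|\xi|+|\xi'|$ is bounded.

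Now choose $2D+1$ weights with pairwise disjoint intervals $I_k$. Together they provide at least $\frac{2D+1}{2D}c_0\Lambda-O(1)$ distinct eigenvalues up to $\Lambda^2$, whereas weight zero provides at most $c_0\Lambda+O(1)$. So infinitely many eigenspaces of $\Delta$ on $\C\otimes\ff$ contain no nonzero invariant field. On this space $\Delta$ equals $\A$ or $\A^2$, and the claim follows.
\end{proof}

\subsection{Nested spectra}

The following lemma was used in Propositions~\ref{sphere} and~\ref{spherical}.

\begin{lemma}\label{ladder}
Let $n_0\ge0$ and $m\ge1$ be integers, $\gamma\in\R$ and $\kappa>0$. Let $\lambda_{n,j}\ge0$, for $n\ge n_0$ and $j\ge0$, be strictly increasing in each index. Assume that
\begin{enumerate}[(a)]
\item $\sqrt{\lambda_{n,j}}=n+j+\gamma+o(1)$ as $j\to\infty$, for each fixed $n$;
\item $\sqrt{\lambda_{n,0}}/n\to\kappa$ and $\sqrt{\lambda_{n,0}}\ge\kappa(n+\gamma-\frac12)-o(1)$ as $n\to\infty$.
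\end{enumerate}
Put $\Lambda_k=\lambda_{n_0,k-n_0}$ and $S=\{(n,j):n+j\equiv n_0\bmod m\}$. If $\lambda_{n,j}\in\{\Lambda_k:k\equiv n_0\bmod m\}$ for all but finitely many $(n,j)\in S$, then $\lambda_{n,j}=\Lambda_{n+j}$ for all but finitely many $(n,j)\in S$.
\end{lemma}

\begin{proof}
Consider only pairs in $S$ for which $n+j$ is larger than for every exceptional pair. For these, write $\lambda_{n,j}=\Lambda_{n+j+\delta(n,j)}$ with $\delta(n,j)\in m\Z$. Raising the two indices by a total of $m$ strictly increases $\lambda_{n,j}$, and so raises the index of $\Lambda$ by at least $m$. Thus $\delta$ is nondecreasing for the product order.

By (a), $\sqrt{\Lambda_k}=k+\gamma+o(1)$, and $\delta(n,j)=0$ when $j$ is large in terms of $n$. Hence $\delta\le0$ everywhere. It follows that $\delta(n,0)$ is eventually equal to an integer $\delta_0\le0$, so that $\sqrt{\lambda_{n,0}}=n+\delta_0+\gamma+o(1)$ along $S$. By (b), $\kappa=1$ and $\delta_0\ge-\frac12$. Therefore $\delta_0=0$.

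So $\delta$ vanishes at some pair $(n_1,0)$ and, by definition, at some pair $(n_0,j_1)$. All but finitely many pairs dominate one of these two, and $\delta=0$ at every such pair.
\end{proof}

\end{document}
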